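# A short proof of the Cauchy–Born rule for the atomistic boundary value problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braun and Schmidt proved that, near a stable lattice, solutions of the Dirichlet problem of Cauchy–Born elasticity are approximated by stable atomistic equilibria. We give a short proof of their theorem that uses only textbook facts about Sobolev spaces and linear elliptic systems. The main observation is that the residual at an atom is a rescaled value of one fixed smooth functional, and that this functional is odd under point reflection. This gives second-order consistency without expanding the residual and without regularizing the solution. Existence, uniqueness and minimality then follow from one convexity inequality. The proof needs one derivative less on the potential and removes a Hölder hypothesis from the error estimate.

## 1. Introduction

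### 1.1. Setting

We use the model of [BS]. Throughout, $1\le d\le4$, and $\Omega\subset\mathbb R^d$ is a bounded open set with $C^4$ boundary. The interaction range $\mathcal R=-\mathcal R\subset\mathbb Z^d\setminus\{0\}$ is finite and generates $\mathbb Z^d$. Put $R=\max_{\rho\in\mathcal R}|\rho|\ge1$. For $F\in\mathbb R^{d\times d}$ write $F\mathcal R=(F\rho)_{\rho\in\mathcal R}$.

The site potential $W:(\mathbb R^d)^{\mathcal R}\to(-\infty,\infty]$ has the symmetry
$$W(TM)=W(M),\qquad (TM)_\rho=-M_{-\rho}.\tag{1}$$
The Cauchy–Born density is $W_{\rm CB}(F)=W(F\mathcal R)$. The continuum problem for $y:\Omega\to\mathbb R^d$ is
$$-\operatorname{div}DW_{\rm CB}(\nabla y)=f\ \text{ in }\Omega,\qquad y=g\ \text{ on }\partial\Omega.\tag{2}$$

For a lattice spacing $\varepsilon>0$ let
$$\Lambda_k=\{x\in\Omega\cap\varepsilon\mathbb Z^d:\operatorname{dist}(x,\partial\Omega)>k\varepsilon R\},\qquad k=0,1,2.$$
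In [BS], $\Lambda_1$ is called $\operatorname{sint}_\varepsilon\Omega$ and $\Lambda_2$ is called $\operatorname{int}_\varepsilon\Omega$. Let $\mathcal A(b)$ be the set of maps $\Lambda_0\to\mathbb R^d$ that equal $b$ on the boundary layer $\Lambda_0\setminus\Lambda_2$. Define
$$D_\varepsilon w(x)=\Big(\frac{w(x+\varepsilon\rho)-w(x)}{\varepsilon}\Big)_{\rho\in\mathcal R},\qquad \operatorname{div}_\varepsilon M(x)=\sum_{\rho\in\mathcal R}\frac{M_\rho(x)-M_\rho(x-\varepsilon\rho)}{\varepsilon}.$$
With $\langle u,w\rangle=\varepsilon^d\sum_{\Lambda_2}u\cdot w$, the discrete norms and seminorms are
$$\|w\|_{\ell^2}^2=\langle w,w\rangle,\qquad \|w\|_{h^1}^2=\varepsilon^d\sum_{\Lambda_1}|D_\varepsilon w|^2,\qquad \|b\|_\partial=\min_{w\in\mathcal A(b)}\|w\|_{h^1},$$
$$\|w\|_{h^{-1}}=\sup\{\langle w,\varphi\rangle:\varphi\in\mathcal A(0),\ \|\varphi\|_{h^1}\le1\}.$$

Given forces $f_{\rm at}$ on $\Lambda_2$ and boundary values $g_{\rm at}$ on $\Lambda_0\setminus\Lambda_2$, the atomistic energy is
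$$E_\varepsilon(w)=\varepsilon^d\sum_{\Lambda_1}W(D_\varepsilon w)-\langle f_{\rm at},w\rangle .$$
Its equilibria in $\mathcal A(g_{\rm at})$ are the solutions of
$$-\operatorname{div}_\varepsilon DW(D_\varepsilon w)=f_{\rm at}\ \text{ on }\Lambda_2,\qquad w\in\mathcal A(g_{\rm at}).\tag{3}$$

Fix a matrix $A_0$, and put $y_{A_0}(x)=A_0x$ and $K=D^2W(A_0\mathcal R)$. *Atomistic stability*, written $\lambda_{\rm atom}(A_0)>0$ in [BS], means that for some $\lambda>0$
$$\varepsilon^d\sum_{\Lambda_1}K[D_\varepsilon\varphi,D_\varepsilon\varphi]\ge\lambda\|\varphi\|_{h^1}^2\qquad\text{for all }\varepsilon>0,\ \varphi\in\mathcal A(0).\tag{4}$$

Finally, let $Q=(-\frac12,\frac12)^d$ and
$$\tilde f(x)=\varepsilon^{-d}\int_{x+\varepsilon Q}f,\qquad S_\varepsilon y=\eta_\varepsilon*\big(y_{A_0}+\mathsf E(y-y_{A_0})\big).$$
Here $\mathsf E:H^4(\Omega)\to H^4(\mathbb R^d)$ is a bounded extension operator and $\eta_\varepsilon=\varepsilon^{-d}\eta(\cdot/\varepsilon)$. The standard mollifier $\eta$ is even, has integral one and is supported in the closed unit ball.

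### 1.2. What was known

Friesecke and Theil [FT] and Conti, Dolzmann, Kirchheim and Müller [CDKM] justified the Cauchy–Born rule for global minimizers with affine boundary data. E and Ming [EM] constructed atomistic local minimizers near continuum solutions on the torus. Ortner and Theil [OT] did so on the whole space, under mild regularity assumptions and for interactions of infinite range. Their method uses quasi-interpolants that do not preserve boundary values. For bounded domains the result is the following.

**Theorem 1** (Braun–Schmidt [BS, Theorem 5.1]). *Let $W$ be $C^5$ near $A_0\mathcal R$ and satisfy (1) and (4). There are $K_1,K_2,K_3>0$ with the following property. Let $\|f\|_{H^2}\le K_1$ and $\|g-y_{A_0}\|_{H^4}\le K_1$, and let $y$ be the unique solution of (2) near $g$ in $H^4$. Let $\varepsilon\in(0,1]$, $\gamma\in[\frac d2,2]$, and*
$$\|f_{\rm at}-\tilde f\|_{h^{-1}}\le K_2\varepsilon^\gamma,\qquad\|g_{\rm at}-S_\varepsilon y\|_\partial\le K_2\varepsilon^\gamma .$$
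*Then (3) has exactly one solution $y_{\rm at}$ with $\|y_{\rm at}-S_\varepsilon y\|_{h^1}\le K_3\varepsilon^\gamma$. It is a strict local minimizer of $E_\varepsilon$ on $\mathcal A(g_{\rm at})$.*

*Moreover, there is $K_4>0$ such that, if $\gamma>1$ and $\mathsf E(y-y_{A_0})\in C^{2,\gamma-1}$, then*
$$\Big(\varepsilon^d\sum_{\Lambda_2}|D_\varepsilon(y_{\rm at}-y)|^2\Big)^{1/2}\le\big(K_3+K_4\|\nabla^2\mathsf E(y-y_{A_0})\|_{C^{0,\gamma-1}}\big)\varepsilon^\gamma .$$

To my knowledge, the only proof so far is that of [BS]; see also the thesis [B1]. The dynamic sequel [B2] quotes the same residual estimates.

### 1.3. What is new

We prove the following statement and deduce Theorem 1 from it in Section 6.

**Theorem 2.** *Let $W$ be $C^4$ near $A_0\mathcal R$ and satisfy (1) and (4). There are $\delta,\kappa,C_*>0$ such that the following holds whenever $\varepsilon\in(0,1]$ and*
$$a:=\|f\|_{H^2}+\|g-y_{A_0}\|_{H^4}\le\kappa .$$

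*(i) Problem (2) has exactly one weak solution $y$ with $|(\nabla y-A_0)\mathcal R|<\delta$ a.e. It satisfies $\|y-y_{A_0}\|_{H^4}\le C_*a$.*

*(ii) $\|S_\varepsilon y-y\|_{h^1}\le C_*a\varepsilon^2$.*

*(iii) The set*
$$\mathcal U=\{w\in\mathcal A(g_{\rm at}):|D_\varepsilon w-A_0\mathcal R|<\delta\text{ on }\Lambda_1\}$$
*contains every $w\in\mathcal A(g_{\rm at})$ with $\|w-y\|_{h^1}\le\frac\delta2\varepsilon^{d/2}$. If*
$$e:=a\varepsilon^2+\|f_{\rm at}-\tilde f\|_{h^{-1}}+\|g_{\rm at}-y\|_\partial\le\kappa\varepsilon^{d/2},$$
*then (3) has exactly one solution $y_{\rm at}$ in $\mathcal U$. It is the unique minimizer of $E_\varepsilon$ on $\mathcal U$, and $\|y_{\rm at}-y\|_{h^1}\le C_*e$.*

Thus a $C^4$ potential suffices, and the Hölder hypothesis in Theorem 1 can be dropped. The main contribution, however, is the proof.

| Step | In [BS] | Here |
|---|---|---|
| Ellipticity of (2) | Thermodynamic limit and Fourier analysis (§§3.1–3.2) | A Riemann sum |
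| Residual estimate | Term-by-term expansion, then averaging over reflected points (Prop. 5.7) | Oddness of one functional (Lemma 5) |
| Residual for $y\in H^4$ | Mollification and two further estimates (Props. 5.8, 5.9) | No extra step: Lemma 5 applies to $y$ itself |
| Atomistic solution | Quantitative implicit function theorem (Thm. 5.3, Cor. 5.4), then an energy argument | One convexity inequality |

Several ideas are borrowed. The scheme of consistency, stability and an inverse inequality is that of [EM, OT, BS]. It is well known that point symmetry is the source of second-order accuracy [OT, VO, BS]. In those papers the symmetry is applied to Taylor coefficients of $W$, whereas we apply it to the whole nonlinear residual. Lemma 4 is a form of the Bramble–Hilbert lemma [BH], whose use for difference schemes with averaged data is classical [JS]. Cutting off a nonlinearity is a standard device, and so is contracting in a weak norm while keeping a bound in a strong norm [M].

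### 1.4. Tools

Besides the Lax–Milgram lemma, Poincaré's inequality and the contraction principle, we use two textbook facts.

*Sobolev embedding.* Since $d\le4$, on $\Omega$ or on a fixed ball we have
$$\|u\|_{C^1}+\|\nabla^2u\|_{L^6}+\|\nabla^3u\|_{L^3}\le C\|u\|_{H^4}.\tag{5}$$

*Linear elliptic regularity* [GM, Theorem 4.14]. Let $L$ be a constant tensor such that $\int_\Omega L[\nabla\varphi,\nabla\varphi]$ is coercive on $H^1_0(\Omega;\mathbb R^d)$. There is $C_0\ge1$ such that, for all $f\in H^2$ and $g\in H^4$, the weak solution $u\in g+H_0^1$ of $-\operatorname{div}L\nabla u=f$ lies in $H^4$ and satisfies
$$\|u\|_{H^4}\le C_0(\|f\|_{H^2}+\|g\|_{H^4}).\tag{6}$$

Constants $C$ never depend on $\varepsilon$ or on the data $f,g,f_{\rm at},g_{\rm at}$. The constant $\kappa\le1$ will be decreased finitely many times.

## 2. Cutting off the potential

Replace $W$ by $W(A_0\mathcal R+\cdot)$, and subtract $y_{A_0}$ from all deformations and boundary values. This preserves (1), because $T(A_0\mathcal R)=A_0\mathcal R$, and it changes $E_\varepsilon$ by a constant. Also $\eta_\varepsilon*y_{A_0}=y_{A_0}$. So we may assume that $A_0=0$ and $S_\varepsilon y=\eta_\varepsilon*\mathsf Ey$.

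Let $P$ be the second-order Taylor polynomial of $W$ at $0$. Take a smooth function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For small $\delta>0$ set
$$V(M)=P(M)+\chi(|M|/\delta)\,\big(W(M)-P(M)\big),$$
read as $V=P$ for $|M|\ge2\delta$. Near $0$ we have $|D^j(W-P)(M)|\le C|M|^{3-j}$ for $j=0,1,2$. Hence $|D^2V-K|\le C\delta$ everywhere, with $C$ independent of $\delta$. Fix $\delta$ so small that, in the operator norm,
$$|D^2V(M)-K|\le\lambda/2\qquad\text{for all }M.\tag{7}$$

The function $V$ is $C^4$, has bounded derivatives of orders $2,3,4$, and equals $W$ for $|M|\le\delta$. It satisfies (1), because $T$ is a linear isometry.

**Until the last step of Section 5, problems (2), (3) and the energy $E_\varepsilon$ are formed with $V$ in place of $W$.** We write $V_\rho=\partial V/\partial M_\rho\in\mathbb R^d$, so that
$$DV_{\rm CB}(F)=\sum_{\rho}V_\rho(F\mathcal R)\otimes\rho .$$

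## 3. The continuum solution

**Lemma 3.** *If $a$ is small, then (2) has a unique weak solution $y\in g+H^1_0$, and $\|y\|_{H^4}\le2C_0a$.*

*Proof.* Let $L=D^2V_{\rm CB}(0)$, that is, $L[F,G]=K[F\mathcal R,G\mathcal R]$. A function $\varphi\in C_c^\infty(\Omega)$ restricts to an element of $\mathcal A(0)$ for small $\varepsilon$, and $D_\varepsilon\varphi\to\nabla\varphi\,\mathcal R$ uniformly. Passing to the limit in the Riemann sums (4) gives
$$\int_\Omega L[\nabla\varphi,\nabla\varphi]\ge\lambda\|\nabla\varphi\,\mathcal R\|_{L^2}^2.\tag{8}$$
By density this holds on $H^1_0$. There $\|\nabla\varphi\,\mathcal R\|_{L^2}$ is an equivalent norm, because $\mathcal R$ spans $\mathbb R^d$. So (6) applies to $L$.

Put $N(F)=DV_{\rm CB}(F)-LF$. By (7),
$$|(N(F)-N(F')):G|\le\tfrac\lambda2\,|(F-F')\mathcal R|\,|G\mathcal R|.$$
For $u\in g+H_0^1$, let $\Gamma u\in g+H^1_0$ be the weak solution of
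$$-\operatorname{div}L\nabla(\Gamma u)=f+\operatorname{div}N(\nabla u).$$
Subtract the equations for $u$ and $u'$, test with $\Gamma u-\Gamma u'$, and use (8). This gives
$$\|\nabla(\Gamma u-\Gamma u')\mathcal R\|_{L^2}\le\tfrac12\|\nabla(u-u')\mathcal R\|_{L^2}.$$
So $\Gamma$ has a unique fixed point $y$, the $H^1$-limit of the iterates $\Gamma^ng$. The fixed points of $\Gamma$ are exactly the weak solutions of (2).

It remains to bound the iterates in $H^4$. We have $|DN(F)|\le C|F|$, and $D^2N$ and $D^3N$ are bounded. For smooth $u$, the chain rule therefore bounds the derivatives of $N(\nabla u)$ of orders one to three by a constant times
$$|\nabla u|\big(|\nabla^2u|+|\nabla^3u|+|\nabla^4u|\big)+|\nabla^2u|^2+|\nabla^2u||\nabla^3u|+|\nabla^2u|^3 .$$
By (5), Hölder's inequality and approximation by smooth functions,
$$\|\operatorname{div}N(\nabla u)\|_{H^2}\le C\|u\|_{H^4}^2\qquad\text{whenever }\|u\|_{H^4}\le1.$$
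If $a$ is small and $\|u\|_{H^4}\le2C_0a$, then (6) gives $\|\Gamma u\|_{H^4}\le C_0(a+Ca^2)\le2C_0a$. Hence every iterate $\Gamma^ng$ satisfies this bound. By weak compactness, so does $y$. ∎

## 4. Consistency

Let $B$ be the ball of radius $2R$ about the origin. It contains $\overline Q$. In this section $\|\cdot\|$ denotes the norm of $C^1(\overline B;\mathbb R^d)$.

**Lemma 4.** *Every $v\in H^4(B)$ can be written as $v=p_0+p_1+p_2+p_3+\omega$, where $p_k$ is a homogeneous polynomial of degree $k$ and*
$$\|p_2\|\le C\|\nabla^2v\|_{L^2(B)},\qquad\|p_3\|\le C\|\nabla^3v\|_{L^2(B)},\qquad\|\omega\|\le C\|\nabla^4v\|_{L^2(B)}.$$

*Proof.* Choose $p_3,p_2,p_1,p_0$, in this order, so that $\nabla^k\omega$ has mean zero on $B$ for $k=3,2,1,0$. Then the constant $\nabla^3p_3$ is the mean of $\nabla^3v$. Since $\nabla^2p_3$ is odd, the constant $\nabla^2p_2$ is the mean of $\nabla^2v$. This gives the first two bounds. Four applications of Poincaré's inequality give $\|\omega\|_{H^4}\le C\|\nabla^4v\|_{L^2}$, and (5) gives the third bound. ∎

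For $v\in C^1(\overline B;\mathbb R^d)$ define
$$\Phi(v)=\sum_{\rho\in\mathcal R}\Big[V_\rho(D_1v(0))-V_\rho(D_1v(-\rho))-\int_{\partial Q}V_\rho(\nabla v\,\mathcal R)\,(\rho\cdot\nu)\Big].$$
Here $D_1$ is $D_\varepsilon$ with $\varepsilon=1$, and $\nu$ is the outer normal of $Q$. Thus $\Phi(v)$ is the atomistic force on the atom at the origin, minus the continuum force on its cell. The next lemma is the core of the proof.

**Lemma 5.** *For all $v\in H^4(B)$,*
$$|\Phi(v)|^2\le C\int_B\big(|\nabla^4v|^2+|\nabla^3v|^3+|\nabla^2v|^6\big).$$

*Proof.* Decompose $v$ as in Lemma 4. We use three properties of $\Phi$.

*(a) Smoothness.* The arguments of the $V_\rho$ are bounded linear functions of $v\in C^1(\overline B)$, and they vanish on constants. The derivatives of $V_\rho$ of orders $1,2,3$ are bounded and uniformly continuous. So $\Phi$ has bounded derivatives of orders $1,2,3$ on $C^1(\overline B)$, and adding a constant to $v$ does not change $\Phi(v)$.

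*(b) Oddness: if $u^*(z)=-u(-z)$, then $\Phi(u^*)=-\Phi(u)$.* We have $D_1u^*(z)=T\,D_1u(-z)$, and differentiating (1) gives $V_\rho(TM)=-V_{-\rho}(M)$. Hence
$$V_\rho(D_1u^*(0))-V_\rho(D_1u^*(-\rho))=-\big[V_{-\rho}(D_1u(0))-V_{-\rho}(D_1u(\rho))\big].$$
Summing over $\mathcal R=-\mathcal R$ shows that the atomistic force changes sign. The integrals also change sign, because $\nabla u^*(z)=\nabla u(-z)$ and $\nu(-z)=-\nu(z)$.

*(c) $D\Phi(p_1)[p_2]=0$.* Write $p_1(z)=Fz$ and $p_2(z)=\frac12H[z,z]$ with $H$ symmetric. At $p_1$, all arguments of the $V_\rho$ equal $F\mathcal R$. Therefore
$$D\Phi(p_1)[p_2]=\sum_\rho DV_\rho(F\mathcal R)\Big[D_1p_2(0)-D_1p_2(-\rho)-\int_{\partial Q}\nabla p_2\,\mathcal R\,(\rho\cdot\nu)\Big].$$
By the divergence theorem, the component of the bracket with index $\sigma\in\mathcal R$ is
$$p_2(\sigma)-p_2(\sigma-\rho)+p_2(-\rho)-H[\sigma,\rho]=0 .$$

Now put $\phi(s,t)=\Phi(p_1+sp_3+tp_2)$. Since $p_1^*=p_1$, $p_3^*=p_3$ and $p_2^*=-p_2$, property (b) says that $\phi$ is odd in $t$. In particular $\phi(1,0)=\partial_t^2\phi(1,0)=0$. Property (c) says that $\partial_t\phi(0,0)=0$. Taylor's formula and (a) give
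$$|\phi(1,1)|\le|\partial_t\phi(1,0)|+\sup|\partial_t^3\phi|\le\sup|\partial_s\partial_t\phi|+\sup|\partial_t^3\phi|\le C\big(\|p_3\|\|p_2\|+\|p_2\|^3\big).$$
Again by (a), $|\Phi(v)-\phi(1,1)|\le C\|\omega\|$. With Young's inequality $\alpha^2\beta^2\le\alpha^3+\beta^6$ we obtain
$$|\Phi(v)|^2\le C\big(\|\omega\|^2+\|p_3\|^3+\|p_2\|^6\big).$$
Lemma 4 and Hölder's inequality finish the proof. ∎

**Corollary 6.** *Let $y$ be as in Lemma 3, and let $r=\operatorname{div}_\varepsilon DV(D_\varepsilon y)+\tilde f$ on $\Lambda_2$. Then*
$$\|r\|_{\ell^2}\le Ca\varepsilon^2\qquad\text{and}\qquad\|S_\varepsilon y-y\|_{h^1}\le Ca\varepsilon^2 .$$

*Proof.* We write $y$ also for the extension $\mathsf Ey$. For a lattice point $x$ put $v_x(z)=\varepsilon^{-1}y(x+\varepsilon z)$. Then
$$D_1v_x(z)=D_\varepsilon y(x+\varepsilon z),\qquad\nabla^kv_x(z)=\varepsilon^{k-1}\nabla^ky(x+\varepsilon z).$$
The balls $x+\varepsilon B$ have bounded overlap, uniformly in $\varepsilon$.

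Let $x\in\Lambda_2$, so that $x+\varepsilon\overline B\subset\Omega$. By (2) and the divergence theorem,
$$\tilde f(x)=-\varepsilon^{-1}\int_{\partial Q}DV_{\rm CB}(\nabla v_x)\,\nu .$$
Hence $r(x)=\varepsilon^{-1}\Phi(v_x)$. For $v=v_x$, each of the three integrands in Lemma 5 carries a factor $\varepsilon^6$. So
$$\varepsilon^d|r(x)|^2\le C\varepsilon^4\int_{x+\varepsilon B}\big(|\nabla^4y|^2+|\nabla^3y|^3+|\nabla^2y|^6\big).$$
Summing over $\Lambda_2$ and using (5) gives $\|r\|_{\ell^2}^2\le C\varepsilon^4(a^2+a^3+a^6)\le Ca^2\varepsilon^4$.

For the second bound let $\Psi(v)=D_1(\eta*v-v)(0)$. This is a bounded linear map on $C^1(\overline B)$, because $R+1\le2R$. If $p$ is a polynomial of degree at most two, then $\eta*p-p$ is constant, so $\Psi(p)=0$. Thus $\Psi(v)=\Psi(p_3+\omega)$ in the notation of Lemma 4. For $x\in\Lambda_1$ that lemma gives
$$\varepsilon^d|D_\varepsilon(S_\varepsilon y-y)(x)|^2=\varepsilon^d|\Psi(v_x)|^2\le C\int_{x+\varepsilon B}\big(\varepsilon^4|\nabla^3y|^2+\varepsilon^6|\nabla^4y|^2\big).$$
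Sum over $\Lambda_1$ and use $\|\mathsf Ey\|_{H^4(\mathbb R^d)}\le Ca$. ∎

## 5. Proof of Theorem 2

**Two discrete facts.** Let $\varphi\in\mathcal A(0)$, extended by zero to $\varepsilon\mathbb Z^d$. Then $D_\varepsilon\varphi$ vanishes outside $\Lambda_1$. For any $w:\Lambda_0\to\mathbb R^d$, summation by parts gives
$$E_\varepsilon'(w)\varphi=\varepsilon^d\sum_{\Lambda_1}DV(D_\varepsilon w)\cdot D_\varepsilon\varphi-\langle f_{\rm at},\varphi\rangle=-\big\langle\operatorname{div}_\varepsilon DV(D_\varepsilon w)+f_{\rm at},\varphi\big\rangle.\tag{9}$$

Next, fix $\rho\in\mathcal R$ and let $n=\lceil\operatorname{diam}\Omega/\varepsilon\rceil$. For $x\in\Lambda_2$ we have $x+n\varepsilon\rho\notin\Omega$, so $\varphi(x)=-\varepsilon\sum_{k=0}^{n-1}(D_\varepsilon\varphi(x+k\varepsilon\rho))_\rho$. The triangle inequality yields
$$\|\varphi\|_{\ell^2}\le(1+\operatorname{diam}\Omega)\,\|\varphi\|_{h^1}.\tag{10}$$

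**Existence, uniqueness and minimality.** By (4) and (7), $E_\varepsilon''(w)[\varphi,\varphi]\ge\frac\lambda2\|\varphi\|_{h^1}^2$ for every $w$ and every $\varphi\in\mathcal A(0)$. Hence
$$E_\varepsilon(w+\varphi)\ge E_\varepsilon(w)+E_\varepsilon'(w)\varphi+\tfrac\lambda4\|\varphi\|_{h^1}^2.\tag{11}$$
By (10) and (11), $E_\varepsilon$ is coercive and strictly convex on the finite-dimensional affine space $\mathcal A(g_{\rm at})$. It therefore has a unique minimizer $y_{\rm at}$ there, and no other critical point. By (9), $y_{\rm at}$ is the only solution of (3).

**The error.** Choose $w_0\in\mathcal A(g_{\rm at})$ with $\|w_0-y\|_{h^1}=\|g_{\rm at}-y\|_\partial$. By (9),
$$E'_\varepsilon(y)\varphi=-\langle r+f_{\rm at}-\tilde f,\varphi\rangle .$$
Since $DV$ is Lipschitz, (10) and Corollary 6 give
$$|E_\varepsilon'(w_0)\varphi|\le|E_\varepsilon'(y)\varphi|+C\|w_0-y\|_{h^1}\|\varphi\|_{h^1}\le Ce\,\|\varphi\|_{h^1}.$$
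Apply (11) with $w=w_0$ and $\varphi=y_{\rm at}-w_0$. Since $E_\varepsilon(y_{\rm at})\le E_\varepsilon(w_0)$, we get $\frac\lambda4\|\varphi\|_{h^1}^2\le Ce\|\varphi\|_{h^1}$. Consequently
$$\|y_{\rm at}-y\|_{h^1}\le Ce.\tag{12}$$

**Removing the cutoff.** Every bond $[x,x+\varepsilon\rho]$ with $x\in\Lambda_1$ lies in $\Omega$. So $|\nabla y\,\mathcal R|$ on $\Omega$ and $|D_\varepsilon y|$ on $\Lambda_1$ are both at most $C\|\nabla y\|_{L^\infty}\le Ca$. For small $\kappa$ this is less than $\delta/2$.

Since $V=W$ on $\{|M|<\delta\}$, Lemma 3 now gives (i) for the original potential. Corollary 6 gives (ii).

By the definition of the $h^1$ seminorm,
$$|D_\varepsilon(w-y)|\le\varepsilon^{-d/2}\|w-y\|_{h^1}\qquad\text{on }\Lambda_1 .$$
So every $w\in\mathcal A(g_{\rm at})$ with $\|w-y\|_{h^1}\le\frac\delta2\varepsilon^{d/2}$ lies in $\mathcal U$. If $e\le\kappa\varepsilon^{d/2}$ and $\kappa$ is small, then (12) shows that $y_{\rm at}\in\mathcal U$. On $\mathcal U$, the potentials $V$ and $W$ give the same energy and the same equation (3). This proves (iii). ∎

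## 6. Proof of Theorem 1

Take $K_3=\delta/4$ and $K_1=K_2=\theta$, where $\theta>0$ is small. Then $a\le2\theta$. The solution in Theorem 2(i) satisfies $\|y-g\|_{H^4}\le(C_*+1)a$, so for small $\theta$ it is the continuum solution named in Theorem 1.

Since $\varepsilon^2\le\varepsilon^\gamma\le\varepsilon^{d/2}$, Theorem 2(ii) gives $\|S_\varepsilon y-y\|_{h^1}\le2C_*\theta\varepsilon^\gamma$. We also have
$$\|g_{\rm at}-y\|_\partial\le\|g_{\rm at}-S_\varepsilon y\|_\partial+\|S_\varepsilon y-y\|_{h^1},$$
and hence $e\le(4+2C_*)\theta\varepsilon^\gamma$. Fix $\theta$, independently of $\varepsilon$ and $\gamma$, so small that Theorem 2(iii) applies and
$$\|y_{\rm at}-y\|_{h^1}\le\tfrac12K_3\varepsilon^\gamma,\qquad\|S_\varepsilon y-y\|_{h^1}\le\tfrac12K_3\varepsilon^\gamma.\tag{13}$$
Then $y_{\rm at}$ solves (3), and $\|y_{\rm at}-S_\varepsilon y\|_{h^1}\le K_3\varepsilon^\gamma$.

Any solution $w$ of (3) with $\|w-S_\varepsilon y\|_{h^1}\le K_3\varepsilon^\gamma$ satisfies $\|w-y\|_{h^1}\le\frac32K_3\varepsilon^\gamma\le\frac\delta2\varepsilon^{d/2}$. So $w\in\mathcal U$, and $w=y_{\rm at}$.

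The set $\mathcal U$ is open in $\mathcal A(g_{\rm at})$, so $y_{\rm at}$ is a strict local minimizer.

Finally, $\Lambda_2\subset\Lambda_1$. The first bound in (13) therefore gives the last assertion of Theorem 1, for any $K_4\ge0$ and without using the Hölder hypothesis. ∎
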